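\documentclass[aps,prd,notitlepage,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Beta Decay Fine Structure Cannot Hide the Neutrino Mass Hierarchy\\
Given a Coarse Reference Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Each beta decay branch in a reactor leaves a step in the antineutrino spectrum at its endpoint. Existing arguments that these steps do not obstruct a mass hierarchy measurement rely either on spectra sampled from nuclear databases or on a high resolution near detector. We derive bounds that need neither, and that hold for all endpoint energies and branch intensities, including endpoints aligned with the oscillation. Because intensities are nonnegative, the flux at one energy limits the steps above it. This protects the low energy oscillations, while a coarse near detector protects the high energy ones. The bounds are proved in the limit of rapid atmospheric oscillations, and evaluated at leading order for an idealized JUNO-like experiment with a near detector of 8\% resolution. A known flux gives $\Delta\chi^2=14.0$, and a freely varying flux gives $0.3$. Fitting instead with an arbitrary sum of allowed branches gives at least $7.0$, or $4.1$ if the true endpoints are also placed as unfavorably as possible. If only the fine scale distribution of endpoints is unknown, these bounds rise to $9.2$ and $7.2$, and the atmospheric splitting can be measured without a near detector with a bias of at most 0.23\%. Explicit aligned spectra show that part of the loss is unavoidable.
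\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Jiangmen Underground Neutrino Observatory (JUNO) \cite{JUNO} is recording the rapid oscillations of reactor antineutrinos at a 52.5~km baseline. As Petcov and Piai proposed \cite{Petcov}, these oscillations distinguish the normal mass ordering (NO) from the inverted one (IO). JUNO has now measured $\Delta m^2_{31}$ to about 1\%, and favors NO at $2.1\sigma$ in combination with accelerator data \cite{JUNO26}. A determination from reactor data alone requires control of percent level features of the emitted spectrum. Among these is the sawtooth pattern formed by the endpoints of individual beta decays \cite{Dwyer,Sonzogni}.

One approach to the sawtooth uses nuclear databases. Danielson, Hayes, and Garvey \cite{DHG} varied endpoints and branching ratios at random, and found distortions of at most about 3\% of the relevant Fourier peak, or 6\% with realistic resolution. They identified alignment of the endpoints with the oscillation as the remaining danger, and set it aside as a coincidence excluded by nuclear data. Cheng {\it et al.} \cite{Cheng} and Capozzi, Lisi, and Marrone \cite{Capozzi} likewise found small losses in $\Delta\chi^2$. As reference~\cite{Capozzi} stresses, such results concern the known nuclear inputs and leave room for unknown features.

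The other approach lets the flux vary freely from bin to bin. Forero, Hawkins, and Huber \cite{Forero} found that $\Delta\chi^2$ then falls from about 22 to about 4 without a dedicated near detector, and concluded that a reference spectrum with resolution close to JUNO's is essential. Ciuffoli, Evslin, and Mohammed \cite{Ciuffoli} gave a closed form for the sensitivity with such a reference. The Taishan Antineutrino Observatory (TAO) now serves this purpose \cite{JUNO24,TAO}.

The present work covers every sawtooth pattern that beta decay can produce, with no database and no high resolution reference. We fit the flux by a nonnegative sum of branches whose number, endpoints, intensities, and nuclear charges are all free. Sums of virtual branches are familiar from the conversion of electron spectra \cite{Vogel,Huber}. What is new, to our knowledge, is that their positivity bounds the Fourier amplitude of the fine structure, and hence gives a worst-case lower bound on $\Delta\chi^2$. Like reference~\cite{DHG}, we isolate the effects of fine structure and counting statistics from the other difficulties of the measurement.

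Four sections follow. Section~\ref{sec:primary} limits the size of the steps (\ref{sec:beta}) and of their Fourier transform (\ref{sec:fourier}). Section~\ref{sec:unc} proves the bound on $\Delta\chi^2$ (\ref{sec:main}) and evaluates it with the atmospheric splitting left free (\ref{sec:osc}). Section~\ref{sec:chal} constructs unfavorable spectra (\ref{sec:aligned}) and examines the idealizations (\ref{sec:ideal}). Section~\ref{sec:concl} compares with the reference spectra now available (\ref{sec:overall}) and collects the results (\ref{sec:summary}).

\section{Primary Analysis}\label{sec:primary}
\subsection{Beta Decay Constraints on the\\Reactor Antineutrino Spectrum}\label{sec:beta}

We keep antineutrino energies $E$ in $I=[2,7]$~MeV, and write the flux as $\Phi=\Phi_0R$, where
\begin{equation}
\Phi_0(E)\propto E^2e^{-\lambda E},\qquad \lambda=1.45~\mathrm{MeV}^{-1}.
\end{equation}
This smooth shape follows the Vogel--Engel $^{235}$U spectrum \cite{VE}, $\exp(0.870-0.160E-0.0910E^2)$ with $E$ in MeV, within $\pm9\%$ from 2 to 6.5~MeV.

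An allowed branch with endpoint $Q$ contributes a multiple of $E^2pE_eF(Z,E_e)$ for $E\le Q$. Here $T=Q-E$, $E_e=m+T$, and $p$ are the kinetic energy, total energy, and momentum of the electron. The Fermi function is \cite{Huber}
\begin{equation}
F\propto p^{2\gamma-2}e^{\pi\eta}|\Gamma(\gamma+i\eta)|^2,
\end{equation}
with $\gamma=\sqrt{1-\alpha^2Z^2}$ and $\eta=\alpha ZE_e/p$. Eliminating $p$ shows that $pE_eF$ is proportional to
\begin{align}
g(T)&=(1+T/m)^{2\gamma}M_\gamma(\eta),\\
M_\gamma(\eta)&=\frac{1}{2\pi}\eta^{1-2\gamma}e^{\pi\eta}|\Gamma(\gamma+i\eta)|^2 .
\end{align}
Stirling's formula gives $g(0)=1$. Any sum of branches therefore has the exact form
\begin{equation}\label{eq:R}
R(E)=\sum_{b:\,Q_b\ge E}J_bK_b(Q_b-E),\qquad J_b\ge0,
\end{equation}
where $K_b(T)=g_b(T)e^{-\lambda T}$ and $J_b$ is the step of $R$ at $Q_b$.

All fission products of importance have $Z\le66$, so that $\gamma\ge7/8$. Their shapes share the lower envelope
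\begin{equation}\label{eq:K0}
K_b(T)\ge K_0(T)\equiv0.92\,(1+T/m)^{7/4}e^{-\lambda T}.
\end{equation}
To prove this, fix $\eta$ and regard $\ln M_\gamma$ as a function of $\gamma\in[\frac12,1]$. At the ends, $M_{1/2}=(1+e^{-2\pi\eta})^{-1}$ and $M_1=(1-e^{-2\pi\eta})^{-1}$, so its chord is nonnegative for $\gamma\ge3/4$. Its second derivative obeys
\begin{equation}
\frac12\partial_\gamma^2\ln M_\gamma=\sum_{n\ge0}\frac{(n+\gamma)^2-\eta^2}{[(n+\gamma)^2+\eta^2]^2}\le\frac1{8\eta^2}+0.935,
\end{equation}
because the first term is at most $1/(8\eta^2)$ and the others are at most $(n+\frac12)^{-2}$. The error formula for linear interpolation, together with $\eta^2\ge1-\gamma^2$ at the physical $\gamma$, then gives
\begin{align}
\ln M_\gamma&\ge-(\gamma-\tfrac12)(1-\gamma)\left[\frac1{8\eta^2}+0.935\right]\nonumber\\
&\ge-\frac1{32}-\frac3{64}(0.935)>\ln0.92 .
\end{align}
This proves (\ref{eq:K0}). Stirling's series also shows that $M_\gamma$ is a smooth positive function of $\eta^{-2}$ on $[0,(\alpha Z)^{-2}]$. Hence $|K_b'|,|K_b''|\le CK_b$ with one constant $C$.

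We call any sum or integral (\ref{eq:R}) a \emph{beta spectrum} if its shapes satisfy $K_b(0)=1$, the envelope (\ref{eq:K0}), and these derivative bounds. Every beta spectrum obeys, for every $E_0$,
\begin{equation}\label{eq:budget}
\sum_{Q_b\ge E_0}J_bK_0(Q_b-E_0)\le R(E_0).
\end{equation}
A branch cannot produce a step without also supplying flux at lower energies, and that flux is limited.

Equation~(\ref{eq:budget}) still permits the steps to be concentrated in one broad energy range. It is also useful to consider spectra in which only their fine scale distribution is unknown, as in the synthetic spectra of reference~\cite{Forero}. For a fixed mixture of shapes, $R=1$ is reproduced by a uniform density of steps equal to $1/\langle\int_0^\infty K_b\,dT\rangle$. Since
\begin{equation}
\int_0^\infty K_0\,dT=\frac{0.92\,e^{\lambda m}\,\Gamma(\frac{11}4,\lambda m)}{\lambda(\lambda m)^{7/4}}=3.41~\mathrm{MeV},
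\end{equation}
this density is below $\kappa=0.30~\mathrm{MeV}^{-1}$ for every mixture. We will give results both with and without the assumption that the coarse density of steps is at most $\kappa$.

\subsection{Fourier Analysis of an\\Arbitrary Sawtooth Pattern}\label{sec:fourier}

The vacuum survival probability is \cite{Minakata} $P_\pm=\cos^4\theta_{13}\,A^2p_\pm$, where
\begin{equation}\label{eq:p}
p_\pm=1+\frac{\tau^2}{A^2}+\frac{2\tau}{A}\cos\left(\frac\Omega E\pm\varphi\right).
\end{equation}
The upper sign is for NO, $\tau=\tan^2\theta_{13}$, and $\Omega=|\Delta m^2_{ee}|L/2$ with $\Delta m^2_{ee}=\Delta m^2_{31}-\sin^2\theta_{12}\Delta m^2_{21}$. With $\Delta=\Delta m^2_{21}L/4E$, the slowly varying amplitude and phase are
\begin{equation}
Ae^{i\varphi}=(\cos\Delta+i\cos2\theta_{12}\sin\Delta)\,e^{-i\Delta\cos2\theta_{12}}.
\end{equation}

The Fourier cosine and sine transforms in $L/E$ \cite{Learned,Zhan} are the real and imaginary parts of an integral against $e^{i\theta}$, with $\theta=\Omega/E$. Let $k=\Omega/E^2$ be the local wavenumber, and let $B$ be a smooth window supported inside $I$. For every beta spectrum,
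\begin{equation}\label{eq:FT}
\int Be^{i\theta}R\,dE=i\sum_bJ_b\left[\frac{Be^{i\theta}}{k}\right]_{Q_b}+O\left(\Omega^{-2}\!\int_IR\,dE\right).
\end{equation}
The constant in the remainder depends on the support of $B$ and is proportional to a bound on $B$, $B'$, and $B''$. It does not depend on the endpoints or intensities.

To see this, put $H(E)=B(E)K_b(Q_b-E)$ and integrate twice by parts:
\begin{align}
\int^{Q_b}He^{i\theta}dE={}&\left[\left(\frac{iH}k+\frac{(H/k)'}{k}\right)e^{i\theta}\right]_{Q_b}\nonumber\\
&-\int^{Q_b}\left[\frac{(H/k)'}{k}\right]'e^{i\theta}dE .
\end{align}
By the derivative bounds, the last integral is at most a constant times $\Omega^{-2}\int_IK_b(Q_b-E)\,dE$, where $K_b(T)=0$ for $T<0$. The same holds for the second boundary term. It is present only when $Q_b$ lies in the support of $B$, and then $\int_IK_b\,dE$ is bounded below by (\ref{eq:K0}). Multiplying by $J_b\ge0$ and summing proves (\ref{eq:FT}). The same lower bound shows that the sum of the $J_b$ in the support of $B$ is $O(\int_IR\,dE)$.

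The sawtooth thus enters at order $1/k$, while the oscillation enters with amplitude $2\tau/A$. Their ratio defines an energy,
\begin{equation}
\beta(E)=\frac{A}{2\tau k}.
\end{equation}
For a matched window $B=|B|e^{i\varphi}$, the peak of the transform of $Rp_+$ has leading amplitude $\int|B|(\tau/A)\,dE$. A pattern with coarse step density $\kappa$ adds at most $\kappa\int(|B|/k)\,dE$. The relative distortion is therefore at most a weighted average of $2\kappa\beta$. One endpoint in each oscillation period, all at the same phase, attains this ceiling.

With the parameters of Table~\ref{tab:input}, the ceiling is 14\% below 3~MeV, 31\% at 4~MeV, and about 100\% at 6~MeV. Beta decay alone protects the low energy oscillations, but not the high energy ones. At high energy, however, the oscillations are slow enough for a coarse detector to resolve a flux distortion that imitates them. The next section combines these two facts.

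\section{Uncertainties}\label{sec:unc}
\subsection{Uncertainties in the\\Branch Endpoints and Intensities}\label{sec:main}

A far detector ($X=F$) and a near detector ($X=N$) view the same spectrum. Their expected event densities in reconstructed energy $y$ are
\begin{align}
\Lambda_F(y)&=\int_IG_F(y|E)\,n_FR\,p_\pm\,dE,\nonumber\\
\Lambda_N(y)&=\int_IG_N(y|E)\,n_NR\,dE .
\end{align}
Here $G_X$ is a Gaussian of width $\sigma_X(E)$, $n_N\propto\Phi_0\sigma_{\rm IBD}$, and $n_F\propto\Phi_0\sigma_{\rm IBD}A^2$, with $\sigma_{\rm IBD}$ the inverse beta decay cross section.

Let the truth be NO with frequency $\Omega$ and spectrum $R$. Let the fit be IO with frequency $\Omega+2c$ and spectrum $\tilde R$. We use the customary statistic \cite{Cheng,Ciuffoli}, in its unbinned form:
\begin{equation}
\Delta\chi^2=\sum_X\int\frac{(\Lambda_X-\tilde\Lambda_X)^2}{\Lambda_X}\,dy .
\end{equation}
The sensitivity is its minimum over $c$ and $\tilde R$, and we quote $\sqrt{\Delta\chi^2}$ as the significance. Exchanging the two orderings leaves the bounds below unchanged.

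The experiment has $\Omega/E\sim100$, $\tau\sim1/50$, and $\sigma_F/E\sim1/70$. Accordingly, \emph{leading order} will mean the limit $\Omega\to\infty$ with $\tau\Omega$, $\sigma_X\Omega$, $n_X\tau^2$, $A$, and $\varphi$ fixed and $c$ bounded. The signal, the sawtooth, the resolution damping, and the statistical errors all survive in this limit. The branches may change arbitrarily with $\Omega$, so alignment is permitted. Of the true spectrum we require only that its coarse shape be $\Phi_0$, meaning that $\int_IvR\,dE\to\int_Iv\,dE$ for every continuous $v$.

We distinguish two cases. In case~A, $R$ and $\tilde R$ are otherwise arbitrary beta spectra. In case~B, both also have coarse step density at most $\kappa$, meaning that $\limsup\sum_bJ_bv(Q_b)\le\kappa\int v\,dE$ for every continuous $v\ge0$ supported inside $I$.

We call the true spectrum \emph{unaligned} if $\sum_bJ_bv(Q_b)e^{i\Omega/Q_b}\to0$ for all such $v$. For independent uniform phases the mean square of this sum is at most $(\max_bJ_b)\sum_bJ_bv(Q_b)^2$, so this is the typical situation when the individual steps are small. The fitted spectrum is never assumed to be unaligned.

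Define the damping factors $D_X=e^{-k^2\sigma_X^2/2}$, and
\begin{equation}\label{eq:defs}
s=\sin\left(\varphi-\frac cE\right),\quad W=\frac{2n_FD_F^2}{k^2\beta^2},\quad \xi=\frac{n_ND_N^2}{n_FD_F^2}.
\end{equation}
These are the mismatch between the orderings, the statistical weight of the far detector, and the relative weight of the near detector. Related weights for the oscillation phase appear in reference~\cite{Cerrone}.

Our main result is that $\liminf\Delta\chi^2\ge\mathcal F_A(c)$ in case~A and $\liminf\Delta\chi^2\ge\mathcal F_B(c)$ in case~B, where
\begin{align}
\mathcal F_A&=U+\sup_{t\ge0}\left\{\int_I W\frac{s^2-(|s|-tu)_+^2}{1+\xi}dE-2qt\right\},\label{eq:FA}\\
\mathcal F_B&=U+\int_IW\frac{[\,|s|-q\kappa\beta(1+\xi)]_+^2}{1+\xi}\,dE,\label{eq:FB}\\
U&=\int_IW\frac{\xi s^2}{1+\xi}\,dE .\label{eq:U}
\end{align}
Here $q=2$ for an arbitrary true spectrum and $q=1$ for an unaligned one, and $(\cdot)_+$ denotes the positive part. The function $u$ equals $K_0(E-E_0)/(W\beta)$ above $E_0$ and zero below it, for any chosen $E_0$ inside $I$. Section~\ref{sec:aligned} shows that $U$ is all that survives if the flux varies freely. The second terms are what the structure of beta decay adds.

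The proof has four steps. We may pass to a subsequence on which $\Delta\chi^2$ converges to its lower limit, and assume that this limit is finite.

First, the near detector fixes the coarse shape of the fit. For bounded smooth $v$, the Cauchy--Schwarz inequality gives
\begin{equation}
\left|\int v(\Lambda_N-\tilde\Lambda_N)\,dy\right|^2\le\Delta\chi^2\int v^2\Lambda_N\,dy=O(\Omega^2),
\end{equation}
whereas $n_N$ grows as $\Omega^2$. Taking $v=1$ shows that $\int_I\tilde R\,dE$ is bounded. Since the smeared $v$ tends uniformly to $v$ on $I$, it follows that $\tilde R$ also has coarse shape $\Phi_0$. Now average (\ref{eq:budget}) over base energies in $[E_0-\epsilon,E_0]$, using $K_0(T+T')\ge e^{-\lambda\epsilon}K_0(T)$ for $0\le T'\le\epsilon$. Letting $\Omega\to\infty$ and then $\epsilon\to0$ gives, for each of the two spectra,
\begin{equation}\label{eq:budget2}
\limsup\sum_{Q_b\ge E_0}J_bK_0(Q_b-E_0)\le1 .
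\end{equation}

Second, we bound $\Delta\chi^2$ using weighted event counts. Completing the square shows that, for any weights $w_X(y)$,
\begin{equation}\label{eq:dual}
\Delta\chi^2\ge\sum_X\int\left[2w_X(\Lambda_X-\tilde\Lambda_X)-w_X^2\Lambda_X\right]dy .
\end{equation}
From here on let $\theta=(\Omega+c)/E$, which changes $k$ only by a relative amount $O(1/\Omega)$. With $\delta=\varphi-c/E$, the true and fitted phases are $\theta+\delta$ and $\theta-\delta$. For smooth functions $x$ and $z$ supported inside $I$, choose
\begin{equation}\label{eq:w}
w_F=-\frac{k\beta Wx}{n_FD_F}\sin\theta,\qquad w_N=\frac{k\beta Wz}{n_ND_N}\sin\theta,
\end{equation}
with all functions evaluated at $y$.

To smear these weights, write $y=E+\sigma_Xr$ with $r$ a standard normal variable. Then $\theta(y)-\theta(E)=-k\sigma_Xr+O((1+r^2)/\Omega)$, and $k\sigma_X$ does not depend on $\Omega$. Averaging over $r$ therefore turns a smooth $Be^{i\theta}$ into $(BD_X+B_1)e^{i\theta}$. The correction $B_1$ and its first two derivatives are $O(1/\Omega)$ relative to $B$, and are exponentially small away from its support. After multiplication by $n_X$, the smeared weights are thus $-k\beta Wx\sin\theta$ and $k\beta Wz\sin\theta$, up to oscillating corrections of bounded amplitude. By (\ref{eq:FT}), those corrections contribute only $O(1/\Omega)$ to (\ref{eq:dual}).

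Third, we evaluate (\ref{eq:dual}). Since $2\tau/A=1/(k\beta)$, the cosine terms of (\ref{eq:p}) contribute
\begin{equation}
\int Wx\left[s(R+\tilde R)-R\sin(2\theta+\delta)+\tilde R\sin(2\theta-\delta)\right]dE .
\end{equation}
The terms in $2\theta$ vanish in the limit by (\ref{eq:FT}), leaving $2\int Wxs\,dE$. The quadratic terms tend in the same way to $-\int W(x^2+z^2/\xi)\,dE$. The term $\tau^2/A^2$ contributes $O(1/\Omega)$. With $h=x-z$, all that remains is
\begin{multline}\label{eq:leak}
-2\int k\beta Wh\,(R-\tilde R)\sin\theta\,dE\\
=-2\sum_b\pm J_b\,[\beta Wh\cos\theta]_{Q_b}+O(1/\Omega),
\end{multline}
where true branches enter with a plus sign and fitted ones with a minus sign.

In case~A we require $|h|\le tu$. Then (\ref{eq:budget2}) bounds the contribution of each spectrum to (\ref{eq:leak}) by $2\mathcal L$, with $\mathcal L=t$. In case~B the same bound holds with $\mathcal L=\kappa\int\beta W|h|\,dE$. An unaligned true spectrum contributes nothing. In either case,
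\begin{equation}
\liminf\Delta\chi^2\ge\int W\left(2xs-x^2-\frac{z^2}\xi\right)dE-2q\mathcal L .
\end{equation}

Fourth, we optimize the weights. The last inequality extends by approximation to piecewise continuous $x$ and $z$. At fixed $h$ the best choice is $x=(\xi s+h)/(1+\xi)$, which gives
\begin{equation}\label{eq:master}
\liminf\Delta\chi^2\ge U+\int W\frac{2sh-h^2}{1+\xi}\,dE-2q\mathcal L .
\end{equation}
Give $h$ the sign of $s$. Taking $|h|=\min(|s|,tu)$ yields (\ref{eq:FA}), and taking $|h|=[\,|s|-q\kappa\beta(1+\xi)]_+$ yields (\ref{eq:FB}). The estimates also hold along any convergent sequence of $c$ values, so the bounds may be minimized over $c$. This completes the proof.

\subsection{Uncertainty in the\\Atmospheric Mass Splitting}\label{sec:osc}

We take $\sin^2\theta_{12}=0.31$, $\sin^2\theta_{13}=0.022$, $\Delta m^2_{21}=7.5\times10^{-5}~\mathrm{eV}^2$, $|\Delta m^2_{ee}|=2.5\times10^{-3}~\mathrm{eV}^2$, and $L=52.6$~km. Then $\Delta=5.00~\mathrm{MeV}/E$ and $\Omega=333$~MeV. As in reference~\cite{DHG}, only the atmospheric splitting is varied. We allow $|c|\le8$~MeV, a shift of up to 4.8\%, without penalty.

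The far detector records $10^5$ events in $I$, and the near detector records $4.5\times10^6$, comparable to the Daya Bay sample \cite{DYB}. With energies in MeV, $\sigma_X=a_X\sqrt{E-0.782}$, where $a_F=0.03$ and $a_N=0.08$. The cross section is proportional to $E_+(E_+^2-m^2)^{1/2}$ with $E_+=E-1.293$. Writing $S=E^2e^{-\lambda E}E_+(E_+^2-m^2)^{1/2}$, we have $\int_IS\,dE=1.143$ and $\int_ISA^2dE=0.350$, so that
\begin{equation}
W=1156\,Se^{-Y},\quad \xi=\frac{13.8}{A^2}e^{-55Y/9},\quad \beta=\frac{AE^2}{15.0},
\end{equation}
where $Y=100(E-0.782)/E^4$. Table~\ref{tab:input} lists these functions. The energy integrals quoted here and below are trapezoidal sums over its rows. No simulation is involved.

\begin{table}
\caption{Inputs to (\ref{eq:FA})--(\ref{eq:U}), with $E_0=2.375$~MeV. Both $E$ and $\beta$ are in MeV, and $W$ is in MeV$^{-1}$. Where $\beta$ is small, beta decay limits the distortion. Where $\beta$ is large, the near detector weight $\xi$ becomes appreciable.}
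\label{tab:input}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$E$&$\varphi$&$W$&$\xi$&$\beta$&$K_0(E-E_0)$\\ \hline
2.00&1.915&0.04&0.000&0.222&0\\
2.25&1.835&0.56&0.000&0.229&0\\
2.50&1.689&3.12&0.000&0.225&1.126\\
2.75&1.466&10.3&0.000&0.223&1.399\\
3.00&1.185&24.1&0.000&0.234&1.504\\
3.25&0.901&44.4&0.000&0.268&1.483\\
3.50&0.668&68.5&0.001&0.328&1.379\\
3.75&0.497&93.1&0.007&0.411&1.231\\
4.00&0.377&114.6&0.028&0.511&1.066\\
4.25&0.293&130.8&0.077&0.627&0.900\\
4.50&0.2324&140.7&0.173&0.755&0.746\\
5.00&0.1544&142.2&0.566&1.047&0.489\\
5.50&0.1085&126.1&1.26&1.379&0.307\\
6.00&0.0795&102.1&2.22&1.750&0.186\\
6.50&0.0602&77.2&3.32&2.157&0.110\\
7.00&0.0468&55.4&4.48&2.599&0.064
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}
\caption{Leading order $\Delta\chi^2$ for a known flux and a free flux, followed by the lower bounds for beta spectra. The minima are interpolated, except that the free flux minimum is evaluated at $c=0.6$~MeV. The optimal $t$ in (\ref{eq:FA}) is $2.7$, $2.3$, $2.0$, $1.6$, $1.3$ for $q=1$, and $1.4$, $1.2$, $1.0$, $0.9$, $0.7$ for $q=2$.}
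\label{tab:result}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$c$ (MeV)&0.8&1.0&1.2&1.4&1.6&Minimum\\ \hline
Known flux&17.8&15.3&14.1&14.2&15.7&14.0 ($3.7\sigma$)\\
Free flux, $U$&0.4&0.9&1.8&3.0&4.6&0.3 ($0.5\sigma$)\\ \hline
$\mathcal F_A$, $q=1$&8.6&7.5&7.1&7.2&7.9&7.0 ($2.6\sigma$)\\
$\mathcal F_A$, $q=2$&4.5&4.1&4.2&4.9&5.9&4.1 ($2.0\sigma$)\\
$\mathcal F_B$, $q=1$&11.7&10.3&9.4&9.2&9.5&9.2 ($3.0\sigma$)\\
$\mathcal F_B$, $q=2$&8.4&7.6&7.2&7.4&8.1&7.2 ($2.7\sigma$)
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:result} gives the bounds near their minima. For smaller $c$ the mismatch between 2.75 and 4~MeV grows, and for larger $c$ the rise of $U$ outweighs the fall of the second terms. Below $c=-0.9$~MeV and above $c=2.2$~MeV, $U$ alone exceeds 10.

The table shows how the two constraints cooperate. As in other analyses \cite{Ciuffoli}, the high energy events fix the splitting and the low energy events then test the ordering. A free flux evades this test. It matches the high energy phase at $c\simeq0.6$~MeV and absorbs the low energy mismatch in ripples that the near detector cannot resolve. A beta spectrum cannot supply ripples of that size. In case~B about half of the known-flux $\Delta\chi^2$ survives, even when both spectra are chosen to defeat the measurement.

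The same estimates bound the bias on the splitting itself, which enters the combination with accelerator data. Use the far detector alone. Define $\hat\Omega$ as the frequency near the peak at which the count weighted by $w_F$ vanishes, taking $\theta=\hat\Omega/E+\varphi$ in (\ref{eq:w}). Let $x$ approximate $1/E$ below 4~MeV and zero above. By the third step of the proof, the expected count is $\frac12\int Wx\sin[(\Omega-\hat\Omega)/E]\,dE$ plus a sawtooth term. In case~B that term is at most $\kappa\int\beta Wx\,dE$ in magnitude. The expected count therefore has a zero satisfying
\begin{equation}
\left|\int_2^4\frac WE\sin\frac{\Omega-\hat\Omega}E\,dE\right|\le2\kappa\int_2^4\frac{\beta W}E\,dE .
\end{equation}
Table~\ref{tab:input} gives $\int_2^4(\beta W/E)\,dE=7.67$ and $\int_2^4(W/E^2)\,dE=6.17~\mathrm{MeV}^{-2}$. Hence $|\hat\Omega-\Omega|\le0.76$~MeV, or 0.23\%. This is about a quarter of JUNO's present uncertainty \cite{JUNO26}, and it holds wherever the endpoints lie.

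\section{Challenges}\label{sec:chal}
\subsection{Degeneracies from Aligned Endpoints}\label{sec:aligned}

Explicit spectra show how much of the loss in Table~\ref{tab:result} is real. Suppose that $R$ and $\tilde R$ are both $1+O(1/\Omega)$, and that
\begin{equation}
R-\tilde R=\frac{2f}{k\beta}\sin\theta+O(\Omega^{-2})
\end{equation}
for a smooth function $f$. Then $Rp_+-\tilde Rp_-=2(f-s)\sin\theta/(k\beta)+O(\Omega^{-2})$. Smearing and averaging $\sin^2\theta$ gives
\begin{equation}\label{eq:upper}
\Delta\chi^2\to\int_IW\left[(s-f)^2+\xi f^2\right]dE .
\end{equation}

A known flux has $f=0$, which gives the first row of Table~\ref{tab:result}. A free flux can take $f=s/(1+\xi)$, which gives $U$. Equation~(\ref{eq:U}) is the analogue, for unequal resolutions, of the formula in reference~\cite{Ciuffoli}. Our free flux retains less sensitivity than that of reference~\cite{Forero}, whose fit has 100 flux parameters and a prior on the splitting.

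Now give all branches one shape $K$, and let $\kappa_*=1/\int K\,dT$. Take the true and fitted step densities to be $\kappa_*(1\pm a\cos\theta)$, where $a$ is smooth, supported inside $I$, and at most one in magnitude. Both densities are nonnegative, and finitely many branches approximate them as closely as desired. Integration by parts in (\ref{eq:R}) gives the spectra $1\pm(\kappa_*a/k)\sin\theta+O(\Omega^{-2})$, so $f=\kappa_*\beta a$. Minimizing (\ref{eq:upper}) over $a$ reproduces (\ref{eq:FB}) with $q\kappa$ replaced by $\kappa_*$. For this step density, the true worst case thus lies between the values of (\ref{eq:FB}) at $q=2$ and $q=1$.

For a numerical example we use the common approximation $F\propto E_e/p$. Then $g=(1+T/m)^2$, which satisfies (\ref{eq:K0}), and $\kappa_*=0.198~\mathrm{MeV}^{-1}$. At $c=1.4$~MeV the construction gives $\Delta\chi^2=10.0$. The worst case in case~B therefore obeys
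\begin{equation}
7.2\le\Delta\chi^2_{\rm worst}\le10.0
\end{equation}
at leading order. The negligible loss found for sampled spectra in references~\cite{DHG,Cheng,Capozzi} does not extend to all beta spectra.

Removing the near detector ($\xi=0$) and taking $c=2.0$~MeV lowers the same example to $3.7$. The coarse reference is thus needed for our case~B guarantee, just as the beta decay constraint is.

\subsection{Forbidden Decays and the Detector Response}\label{sec:ideal}

A forbidden transition multiplies its branch by a shape factor \cite{HV}. Suppose that these factors are uniformly smooth, and never fall below a fraction $\zeta$ of their endpoint values. Then (\ref{eq:K0}) holds with $\zeta K_0$ in place of $K_0$, and the bounds hold with $q/\zeta$ in place of $q$. The unique first forbidden factor satisfies $p^2+E^2\ge T^2+E^2\ge Q^2/2$, so it has $\zeta=1/2$. The $q=2$ rows of Table~\ref{tab:result} therefore cover an unaligned true spectrum even if every fitted branch may have this shape. Shape factors with deeper minima weaken the bounds accordingly.

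The numbers above are leading order values, and we have not bounded their corrections at the physical $\Omega$. The expansion parameter is $1/(k\ell)$, where $\ell\sim0.5$~MeV is the scale of the slowly varying functions. It is about 0.05 at 3~MeV and 0.2 at 6~MeV, so the near detector term is the least accurate. The results depend only mildly on that term. Halving $\xi$ at all energies lowers the case~B bounds from 9.2 and 7.2 to 8.3 and 6.6.

We have also assumed one baseline, vacuum oscillations, no backgrounds, a common fuel composition, and known Gaussian responses. A real analysis must control energy nonlinearities \cite{Qian} in both detectors, and must bin the near spectrum finely enough to follow the oscillation period above 4.5~MeV. Table~\ref{tab:result} measures the cost of unknown fine structure relative to the same idealized experiment with a known flux. It is not a forecast for JUNO.

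\section{Conclusion}\label{sec:concl}
\subsection{Overall Effect with Present Reference Spectra}\label{sec:overall}

The bounds extend to several near detectors. Dividing $z$ among them in proportion to their weights $\xi_j$ leaves the proof unchanged, with $\xi=\sum_j\xi_j$. For any set of references, (\ref{eq:FA}) and (\ref{eq:FB}) are at least as large as the free flux value $U$.

JUNO's latest analysis uses Daya Bay together with 31.3 days of TAO data, at a net rate of about 2500 events per day \cite{JUNO26,TAO}. We model the latter by $7.5\times10^4$ events with 3\% resolution, which adds $0.23/A^2$ to $\xi$. For our $10^5$ far detector events the free flux sensitivity then becomes 8.4. The case~B bounds still exceed it, at 10.3 for an unaligned true spectrum and 9.3 for an arbitrary one.

Comparison with Table~\ref{tab:result} shows that the case~B constraint is worth about as much as this first TAO sample. Its added value will shrink as TAO accumulates data. It will remain a check that depends on neither TAO nor the nuclear databases.

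\subsection{Summary}\label{sec:summary}

Nonnegative branch intensities and the shape of the Fermi function place a ceiling on the Fourier amplitude of reactor fine structure. The ceiling is low at the energies where a coarse near detector is blind, and such a detector is effective where the ceiling is high. Together they give the lower bounds (\ref{eq:FA}) and (\ref{eq:FB}), which hold for every arrangement of endpoints.

At leading order, an experiment that reaches $3.7\sigma$ with a known flux retains at least $2.0\sigma$ for arbitrary sums of allowed branches, and at least $2.7\sigma$ if only the fine scale distribution of steps is unknown. These figures become $2.6\sigma$ and $3.0\sigma$ when the true endpoints are unaligned, against $0.5\sigma$ for a free flux. The bounds on $\Delta\chi^2$ grow in proportion to the exposure of the two detectors, so at this order beta decay fine structure sets no limit on the attainable significance.

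\end{document}
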